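# Desynchronization Threshold of Limit Cycle Oscillators Driven by Telegraph Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the Lyapunov exponent of weakly dissipative nonisochronous oscillators under telegraph noise without using the phase approximation. The asymptotic results are rigorous and cover all switching times $\tau$ from a fixed value up to infinity. For dissipation $\mu\to0$, the exponent changes from negative to positive at noise amplitudes of order $\mu^{3/2}\tau^{1/2}(1+\mu\tau)^{-1/2}$. For the Van der Pol–Duffing system we obtain the threshold with its exact constant for both $\mu\tau\to0$ and $\mu\tau\to\infty$.

## Introduction

Identical oscillators that receive the same random signal can forget their initial phases. The usual criterion for this is the sign of the leading Lyapunov exponent (LE). The LE vanishes on a free limit cycle, and weak noise makes it negative [1–4].

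For telegraph noise, Goldobin [5] calculated the LE in the phase approximation and showed that it is negative for weak noise or frequent switching. His simulations of the Van der Pol–Duffing system also revealed positive exponents, which the phase model does not describe. Nagai, Nakao and Tsubo [6] treated rare switching by means of phase maps between two limit cycles, assuming complete relaxation between switchings. Bressloff and MacLaurin [7] developed a phase reduction for rapidly switching environments.

The mechanism behind positive exponents is known as shear-induced chaos [8, 9]. Under white noise it has been proved for a model on a cylinder [10] and for the Hopf normal form [11, 12]. Chemnitz and Engel [11] asked whether such results extend to oscillators of the Van der Pol type. Recently Baxendale [13] proved instability of the Duffing oscillator with small linear friction and white noise, a system without a limit cycle. Correlated noise in nearly integrable systems was studied by formal methods in [14]. We know of no proof of desynchronization of the Van der Pol–Duffing oscillator by telegraph noise, and of no asymptotic formula for its threshold.

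Here we give both, for a class of weakly dissipative oscillators. This answers the question of [11] for that class under telegraph noise. We also prove that the full system has a negative LE at all amplitudes below the threshold region. The moving frame we use is adapted from [15], and the method of perturbed test functions is classical [16].

## Phase–Amplitude Model

Consider
$$\ddot x-\mu h(x)\dot x+U'(x)=\varepsilon\xi(t),\tag{1}$$
where $\xi=\pm1$ changes sign at the Poisson rate $\nu=1/\tau$. The functions $h$ and $U$ are smooth, $U(0)=U'(0)=0$, and $U''>0$.

Put $p=\dot x$, $X=(x,p)$ and $H=p^2/2+U$. Let $V=(p,-U')$ be the conservative vector field. Its orbit $H=E$ has period $T(E)$, and $\langle\cdot\rangle_E$ denotes the time average over that orbit. With $M(E)=\langle hp^2\rangle_E$, we assume:

- **Self-oscillation.** $h(0)>0$; $M$ has a single positive zero $E_*$, with $\kappa=-M'(E_*)>0$; and $M(E)/\sqrt E\to-\infty$ as $E\to\infty$.
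- **Nonisochronicity.** $\beta=-T'(E_*)/T(E_*)\ne0$.

Averages without a subscript refer to $\Gamma=\{H=E_*\}$. Differentiating $TM=\iint_{H\le E}h\,dx\,dp$ gives $\langle h\rangle=-\kappa$. On $\Gamma$, let $\omega$ be the frequency, $p_k$ the Fourier coefficients of $p(t)$, and $p_*=\sqrt{2E_*}$. The relevant parameters are
$$\rho=\frac{\nu}{\mu\kappa},\qquad \eta=\frac{\varepsilon\beta}{\mu\kappa},\qquad K=2|\eta|p_*,\qquad D=\frac{\eta^2S(\tau)}{\mu\kappa},\tag{2}$$
where
$$S(\tau)=\sum_{k\neq0}\frac{k^2\omega^2|p_k|^2\,\tau}{1+(k\omega\tau/2)^2}.$$

Throughout, $\mu\to0$, $0<\varepsilon\le C\mu$, and $\tau\ge\tau_0$ with an arbitrary fixed $\tau_0>0$. Then $S\asymp\nu$ and $D\asymp\rho K^2$. The letters $c$ and $C$ denote positive constants independent of $\mu$. Vector fields act on functions as derivatives.

### Energy balance

For a smooth function $g$ on an annulus, let $\hat g$ be the solution of $V\hat g=g-\langle g\rangle_H$ with zero orbit averages. Fourier expansion in the angle variable shows that $\hat g$ is smooth. It also shows that, if $g$ has zero orbit averages, each derivative of $(2\nu-V)^{-1}g$ is bounded uniformly in $\nu$.

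A constant force $a=O(\mu)$ gives the vector field $F_a=(p,\,-U'+\mu hp+a)$. Write $\Delta=|H-E_*|$.

**Lemma 1.** *For small $\mu$ the following hold.*

1. *The trajectory stays in a disc independent of $\mu$.*
2. *If $\varepsilon/\mu\to0$ and $X(0)\neq0$ is fixed, it eventually stays in a region $\Delta=o(1)$.*
3. *If it starts in a fixed annulus about $\Gamma$ and no switching occurs, then $\Delta(t)\le\Delta(0)e^{-c\mu t}+C\mu$.*
4. *Let $\varepsilon\geq c\mu$ and fix $c_1>0$. If it starts in the disc, at distance at least $c_1\varepsilon$ from the equilibrium of the current field, and no switching occurs, then $\Delta(t)\le C\mu$ for $t\ge C\mu^{-1}\ln(1/\mu)$.*

*Proof.* On a fixed annulus, $\mathcal E=H-\mu\widehat{hp^2}$ satisfies
$$\dot{\mathcal E}=\mu M(\mathcal E)+\varepsilon\xi p+O(\mu^2).$$
Since $|p|\le\sqrt{2H}$, this gives parts 1 and 2. Under a constant force $a$, the quantity $\mathcal E_a=\mathcal E-ax=H+O(\mu)$ satisfies $\dot{\mathcal E}_a=\mu M(\mathcal E_a)+O(\mu^2)$. This gives part 3.

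Near the equilibrium $(x_a,0)$, put
$$Q=\tfrac12p^2+U(x)-U(x_a)-a(x-x_a)-\tfrac12\mu h(0)(x-x_a)p.$$
In a fixed neighbourhood of the equilibrium,
$$\dot Q=\mu\big(h-\tfrac12h(0)\big)p^2+\tfrac12\mu h(0)(x-x_a)\big(U'(x)-U'(x_a)\big)+O(\mu^2Q)\ge c\mu Q.$$
Initially $Q\ge c\mu^2$, so the neighbourhood is left within time $C\mu^{-1}\ln(1/\mu)$. Part 3 then gives part 4. ∎

### Linearized equations

We work in thin annuli $|\mathcal E_a-E_*|\le c$, which are forward invariant under $F=F_a$. Along trajectories of $F$ in such an annulus,
$$\int_0^th\,dt=\int_0^t\langle h\rangle_H\,dt+O(1+\mu t)\le C-ct.\tag{3}$$
Thus every cycle in the annulus is attracting. By the Poincaré–Bendixson theorem there is exactly one, and it attracts the annulus. Its asymptotic phase $\Theta_a$, normalized by $F\Theta_a=1$, is smooth [17].

Let $N$ be orthogonal to $F$ with $F\wedge N=1$. Write a solution of the linearized equation as $v=uF+yN$. Since $F$ itself solves that equation and $\operatorname{div}F=\mu h$,
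$$\dot u=qy,\qquad\dot y=\mu hy.$$
Here the smooth function $q=q_a$ is determined by the identity
$$N(Fg)=F(Ng)+qFg+\mu hNg.\tag{4}$$
At $\mu=a=0$, comparing the periods of neighbouring orbits gives $\langle q\rangle=\beta$.

Set $Y=\beta y/(\mu\kappa)$ and $w=(u,Y)$, always using the frame of the current field $F_{\varepsilon\xi}$. Between switchings,
$$\dot u=\mu\kappa(q/\beta)Y,\qquad \dot Y=\mu hY.\tag{5}$$
At a switching $\xi\to-\xi$, the vector $v$ is continuous, and $y=F\wedge v$ increases by $2\varepsilon\xi v_x=2\varepsilon\xi(pu+N_xy)$. Hence
$$w\mapsto w^+=(u,\;Y+2\eta\xi pu)+\varepsilon\xi B_\xi(X)w.\tag{6}$$
The matrices $B_\pm$ are bounded with all derivatives, and $B_+-B_-=O(\varepsilon)$.

The phase perturbation $\ell=d\Theta_a(v)=u+R_aY$ is constant between switchings. By (5), the smooth function $R=R_a$ therefore satisfies
$$FR+\mu hR=-\mu\kappa q/\beta.\tag{7}$$

**Lemma 2.** *The function $R_a$ is uniformly bounded in $C^2$, $F_aR_a=O(\mu)$ in $C^1$, and $R_a-R_0=O(a)$. Also $R_a\to1$ as $\mu,\Delta\to0$. Finally, for $g\in C^1$ the bounded solution of $(2\nu-F_0)\phi=g$ satisfies $|\nabla\phi|\le C\|g\|_{C^1}/\mu$.*

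*Proof.* Suppose a bounded function $\phi$ solves $F\phi+(j\mu h-k)\phi=g$, with $j\ge1$ and $k\ge0$. Integration along trajectories and (3) give
$$|\phi|\le C\sup|g|/\mu.\tag{8}$$
So $R=O(1)$ and $FR=O(\mu)$. Applying $N$ to (7) and using (4), we get
$$F(NR)+2\mu hNR=-\mu\kappa Nq/\beta-\mu(Nh)R-qFR=O(\mu).$$
Therefore $NR=O(1)$, while $F(NR)$ and $N(FR)$ are $O(\mu)$. Applying $N$ again gives $F(N^2R)+3\mu hN^2R=O(\mu)$, so $N^2R=O(1)$. Together with (7), this proves the first two claims.

Next, $\partial_p=pN+O(1)F$ and $F_0x=p$. The preceding bounds then give
$$(F_0+\mu h)\big(R_a-R_0+ax\,N_aR_a\big)=O(a\mu),$$
and (8) yields $R_a-R_0=O(a)$. The limit $R\to1$ follows by averaging in
$$R=\frac{\mu\kappa}{\beta}\int_0^\infty q(X(t))\exp\Big(\mu\int_0^th\Big)dt.$$

For the last claim, $\phi=\int_0^\infty e^{-2\nu t}g(X(t))\,dt$ is $C^1$, because solutions of (5) are bounded. We have $|F_0\phi|\le2\sup|g|$. By (4),
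$$F_0(N\phi)+(\mu h-2\nu)N\phi=-Ng-qF_0\phi,$$
and (8) applies. ∎

## Lyapunov Exponent

Two limiting linear problems appear. The first is
$$du=Y\,dt,\qquad dY=-Y\,dt+\sqrt D\,u\,dW,\tag{9}$$
with $W$ a Wiener process. Its LE is known [18, 10, 11]:
$$\Psi(D)=\frac12\left(\frac{\int_0^\infty s^{1/2}e^{(s/2-s^3/6)/D}\,ds}{\int_0^\infty s^{-1/2}e^{(s/2-s^3/6)/D}\,ds}-1\right).\tag{10}$$
It is negative for $D<D_c$ and positive for $D>D_c$, where $D_c\approx3.54$ [10].

The second is a damped form of the Frisch–Lloyd model [19]. Let $\gamma(\rho,K)$ be the LE of a product of independent copies of
$$G=\begin{pmatrix}1&0\\Km&1\end{pmatrix}\begin{pmatrix}1&1-r\\0&r\end{pmatrix}.\tag{11}$$
Here $m$ is the value of $p/p_*$ at a uniformly random time on $\Gamma$, so its law is symmetric. The variable $r\in[0,1]$ is independent of $m$, with $\mathsf P(r\le s)=s^\rho$. For $\rho=0$ we take $r=0$, which gives
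$$\gamma(0,K)=\langle\ln|1+Km|\rangle.\tag{12}$$
This is the phase-map expression of [6].

Fix $X(0)\ne0$ and $v(0)\neq0$. A statement about $\lambda$ below means that it holds almost surely for both the upper and the lower limit of $t^{-1}\ln|v(t)|$ as $t\to\infty$. Taking two independent vectors $v(0)$ gives the same statement for the norm of the derivative of the flow.

**Theorem.** *Let $\mu\to0$, with $\varepsilon>0$ and $\tau\ge\tau_0$ depending on $\mu$.*

*(a) If $\rho\to\infty$ and $D\to D_\infty\in(0,\infty)$, then $\lambda/(\mu\kappa)\to\Psi(D_\infty)$.*

*(b) If $K\to0$ and $D\to0$, then $\lambda\le-(1-o(1))\,\mu\kappa D/2<0$.*

*(c) If $\rho\to\rho_\infty\in[0,\infty)$ and $K\to K_\infty\in(0,\infty)$, then $\tau\lambda\to\gamma(\rho_\infty,K_\infty)$.*

Every parameter sequence with $K^2(1+\rho)$ bounded has a subsequence of one of these three types.

The proof uses two standard tools.

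*Test functions.* Let $\mathcal L$ be the generator of $(X,\xi,w)$. Suppose $g-\ln|w|$ is $C^1$ and depends on $w$ only through its direction. Then $g-\int\mathcal Lg\,dt$ is a martingale with bounded jumps at a bounded rate, so it is $o(t)$ almost surely. Hence $\lambda$ lies between $\inf\mathcal Lg$ and $\sup\mathcal Lg$, taken over the region where the trajectory eventually stays.

*Uniform convergence* [20, 21]. Let $G_i$ be independent, identically distributed invertible $2\times2$ matrices with no common invariant line and with $\mathsf E\ln^+\|G_i^{\pm1}\|<\infty$. Then $n^{-1}\mathsf E\ln|G_n\cdots G_1w|$ converges to the LE uniformly in unit vectors $w$. This applies to (9), and to (11) with $\rho>0$: the noise moves every line except $u=0$, and the drift moves that line.

In particular, let $\Phi_t$ be the fundamental matrix of (9) and $\mathcal L_0$ its generator. The function $f(w)=s^{-1}\int_0^s\mathsf E\ln|\Phi_tw|\,dt$ is smooth, because $\|\Phi_t^{\pm1}\|$ have all moments. It satisfies
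$$\mathcal L_0f=s^{-1}\,\mathsf E\ln\frac{|\Phi_sw|}{|w|},\tag{13}$$
which is uniformly close to the LE when $s$ is large.

### Frequent switching: part (a)

Here $\eta\to0$, so Lemma 1(2) applies. Define
$$J=u\partial_Y,\qquad\psi=2\nu(2\nu-V)^{-1}p,\qquad\sigma=2\nu\eta^2(p^2-p\psi).$$
With all derivatives, $\psi=O(\nu)$ and $\sigma=O(\nu\eta^2)$. By Parseval's identity,
$$\langle\sigma\rangle=2\nu\eta^2\sum_k\frac{k^2\omega^2|p_k|^2}{4\nu^2+k^2\omega^2}=\frac{\mu\kappa D}{2}.\tag{14}$$

Given $\delta>0$, use (13) to choose $f$ with
$$\big|(Y\partial_u-Y\partial_Y+\tfrac12D_\infty J^2)f-\Psi(D_\infty)\big|\le\delta.$$
By (6), the switchings contribute to $\mathcal Lf$ the terms
$$2\nu\eta\xi pJf+2\nu\eta^2p^2J^2f+O(\nu|\eta|^3+\nu\varepsilon).$$
The definition of $\psi$ gives
$$\mathcal L(\eta\xi\psi Jf)=-2\nu\eta\xi pJf-2\nu\eta^2p\psi J^2f+O(\nu|\eta|^3+\nu|\eta|\mu).$$
Since $\nu\eta^2=O(\mu)$, adding these yields
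$$\mathcal L(f+\eta\xi\psi Jf)=\mu\Big(\frac{\kappa q}{\beta}Y\partial_u+hY\partial_Y\Big)f+\sigma J^2f+o(\mu).\tag{15}$$
In (15) we may replace $q$ by its value at $\mu=a=0$.

Now subtract from the test function the expression
$$\mu\Big(\frac{\kappa\hat q}{\beta}Y\partial_u+\hat hY\partial_Y\Big)f+\hat\sigma J^2f.$$
It is $O(\mu)$ with its derivatives and does not depend on $\xi$. So $\mathcal L$ acts on it as $V$, up to $O(\mu^2+\nu|\eta|\mu)$. The subtraction therefore replaces $q,h,\sigma$ in (15) by their orbit averages. Since $\Delta=o(1)$, the resulting function $g$ satisfies
$$|\mathcal Lg-\mu\kappa\Psi(D_\infty)|\le\mu\kappa\delta+o(\mu).$$
As $\delta$ is arbitrary, part (a) follows.

### Weak noise: part (b)

Lemma 1(2) again applies. The errors must now be $o(\nu\eta^2)$, however small $\eta$ is. Fix $\delta\in(0,1)$, put $z=|Y|/|w|$, and take
$$f_\xi=\tfrac12\ln\big[(u+R_{\varepsilon\xi}Y)^2+\delta e^{-2\mu\hat h}Y^2\big].$$
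Between switchings the first square is constant. The second term has logarithmic derivative $2\mu(\langle h\rangle_H+O(\mu))$. Thus $\dot f_\xi\le-c\mu z^2$.

At $Y=0$ we have $Jf_\xi=R_{\varepsilon\xi}$ and $J^2f_\xi=\delta-1+o(1)$. Lemma 2 also gives $f_+-f_-=O(\varepsilon z)$ and $Jf_+-Jf_-=O(\varepsilon)$.

We repeat the calculation of (15), keeping the terms of order $\nu\eta\mu$. There are two.

- The matrix $B_\xi$ in (6) contributes $\nu\varepsilon\xi\,(B_\xi w)\cdot\nabla_wf_\xi$.
- The motion between switchings contributes $\eta\xi\big[((F_{\varepsilon\xi}-V)\psi)Jf_\xi+\psi\,\tfrac d{dt}Jf_\xi\big]$.

Each differs from its value at $Y=0$ by $O(\nu|\eta|\mu z)$. At $Y=0$, by (7) and Lemma 2, the last square bracket equals
$$\mu\big[hp(\partial_p\psi)R_0-\psi(hR_0+\kappa q_0/\beta)\big]+O(\nu\varepsilon).$$
Consequently there is a function $\zeta(X)$, independent of $\xi$ and bounded in $C^1$, such that
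$$\mathcal L(f_\xi+\eta\xi\psi Jf_\xi)\le-c\mu z^2+\sigma J^2f_\xi+\nu\eta\mu\,\xi\zeta+C\nu\big(|\eta|\mu z+\eta^2\mu+|\eta|^3\big).$$

Let $\phi$ solve $(2\nu-F_0)\phi=\nu\eta\mu\zeta$. By Lemma 2,
$$\mathcal L(\xi\phi)=-\nu\eta\mu\,\xi\zeta+\varepsilon\partial_p\phi=-\nu\eta\mu\,\xi\zeta+O(\nu\eta^2\mu).$$
Take $g=f_\xi+\eta\xi\psi Jf_\xi+\xi\phi+(1-\delta)\hat\sigma$. Using (14), we obtain
$$\mathcal Lg\le-c\mu z^2+C\nu|\eta|(\mu+|\eta|)z-(1-\delta)\mu\kappa D/2+o(\nu\eta^2).$$
The first two terms add up to at most $C\nu\eta^2(\nu\mu+\nu\eta^2/\mu)$. This is $o(\nu\eta^2)$, because $\nu\eta^2\asymp\mu D$ and $D\to0$. Letting $\delta\to0$ proves part (b).

### Rare switching: part (c)

Now $\varepsilon\asymp\mu$ and $\nu\le C\mu$. An unlikely sequence of switchings can carry the trajectory far from $\Gamma$, and we must control these excursions too.

Let $t_n$ be the waiting time before the $n$th switching, and $w_n$ the vector $w$ just after it. Outside a fixed thin annulus we take $w_n=v$ instead. With $\Lambda_n=\ln|w_n|$, Lemma 1(1) gives
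$$|\Lambda_{n+1}-\Lambda_n|\le C\big(t_{n+1}+\ln(1/\mu)\big).\tag{16}$$
Call a state *good* if $\Delta\le\sqrt\mu$. For fixed $L$ and small $\mu$, Lemma 1(3) shows that $\Delta\le2\sqrt\mu$ during the $L+1$ waiting times that follow a good state. Steps 1–3 concern this region.

**Step 1: one switching.** By (5) and the conservation of $\ell$, a wait of length $t$ multiplies $w$ by
$$\begin{pmatrix}1&R(X(0))-R(X(t))\,r_t\\0&r_t\end{pmatrix},\qquad r_t=\exp\Big(\mu\int_0^th\Big).$$
We have $R\to1$, and (3) gives $r_t-e^{-\mu\kappa t}\to0$ uniformly in $t$.

Split the time axis into intervals of length $T(E_*)$. On each of them the trajectory is $o(1)$-close to one revolution on $\Gamma$. Also, $e^{-\mu\kappa t}$ and the density $\nu e^{-\nu t}$ are constant there up to factors $1+o(1)$. Hence $(e^{-\mu\kappa t},\,p(t)/p_*)$ converges in law to the independent pair $(r,m)$, uniformly in the initial state.

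By (6) and the symmetry of $m$, the one-step matrix converges conditionally in law to (11), with parameters $\rho_\infty,K_\infty$. Any fixed number of successive matrices therefore converge jointly to independent copies.

**Step 2: uniform integrability.** If $\rho_\infty>0$, the bound $|\Lambda_{n+1}-\Lambda_n|\le C(1+\mu t_{n+1})$ suffices. If $\rho_\infty=0$, we must show that $w_n$ is rarely close to an isochron. We claim that, conditionally on the preceding switching,
$$\mathsf P\big(|\ell_n|\le\delta|w_n|\big)\le C\sqrt\delta\qquad\text{for all }\delta>0,\tag{17}$$
where $\ell_n$ is the value of $\ell$ just after the $n$th switching.

Regard $\ell_n$ as a function of the switching time $t$ on a unit interval. Normalize $w=(u_0,Y_0)$ to length one at the start of the interval; then $|w_n|\asymp1$. Along the current trajectory,
$$\tfrac d{dt}R_{-\varepsilon\xi}=F_{-\varepsilon\xi}R_{-\varepsilon\xi}+2\varepsilon\xi\,\partial_pR_{-\varepsilon\xi},$$
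which is $O(\mu)$ in $C^1$ by Lemma 2. Equations (5) and (6) then give
$$\ell_n(t)=u_0+\bar RY_0+2\eta\xi\bar Ru_0\,p(t)+O(\mu)\quad\text{in }C^2,$$
with a constant $\bar R=1+o(1)$.

If $|u_0|$ is below a small constant, then $|\ell_n|\ge1/2$. Otherwise we use $|\dot p|+|\ddot p|\ge c$, which follows from $U''>0$. The interval splits into boundedly many pieces, on each of which $|\ell_n'|\ge c$ or $|\ell_n''|\ge c$. So the set $\{|\ell_n|\le\delta\}$ has length at most $C\sqrt\delta$. Summing over unit intervals against the density $\nu e^{-\nu t}$ proves (17).

Conservation of $\ell$ implies $c|\ell_n|\le|w_{n+1}|\le C|w_n|$. By (17), the increments $\Lambda_{n+1}-\Lambda_n$ have bounded second moments.

**Step 3: a block of switchings.** Write $\gamma=\gamma(\rho_\infty,K_\infty)$. Suppose the state at switching $n$ is good. We claim that, uniformly in that state and in $w_n$,
$$\Big|\frac1L\,\mathsf E\big[\Lambda_{n+L+1}-\Lambda_{n+1}\,\big|\,\text{history up to }n\big]-\gamma\Big|\le\delta_L+o(1),\tag{18}$$
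where $\delta_L\to0$ as $L\to\infty$.

Take any sequence of such initial data. Along a subsequence, $w_{n+1}/|w_{n+1}|$ converges in law to a unit vector $\tilde w=(\tilde u,\tilde Y)$, independent of the later limiting matrices. By Steps 1 and 2, the expectation in (18) tends to $\mathsf E\ln|G_L\cdots G_1\tilde w|$.

For $\rho_\infty>0$, uniform convergence now gives (18). For $\rho_\infty=0$,
$$|G_L\cdots G_1\tilde w|=|\tilde u+\tilde Y|\;\big|(1,K_\infty m_L)\big|\prod_{i<L}|1+K_\infty m_i|.$$
By (17), $\mathsf E\big|\ln|\tilde u+\tilde Y|\big|\le C$. So this product is almost surely nonzero, and (18) holds with $\delta_L=C/L$.

**Step 4: excursions.** Observe the state every $L$ switchings, where $L\geq2$. Starting from a good state, Lemma 1(3) gives
$$\Delta\le\sqrt\mu\,e^{-c\mu\sum t_i}+CL\mu$$
at the next observation. That state can be bad only if $\sum t_i\le CL\mu^{-1/2}$. The probability of this is at most $C_L(\nu\mu^{-1/2})^L\le C_L\nu^{L/2}$.

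Starting from any state in the disc, the next observed state is good with probability at least $\nu^k$, where $k$ does not depend on $L$. To see this, note that the two equilibria are at least $c\varepsilon$ apart, and choose $c_1$ small.

- If the state is within $c_1\varepsilon$ of the current equilibrium, require the next wait to be shorter than 1. This has probability at least $\nu/2$. It leaves the state at least $c_1\varepsilon$ from the new equilibrium.
- Then require a wait longer than $C\mu^{-1}\ln(1/\mu)$. This has probability $\mu^{C\nu/\mu}$, which is at least a fixed power of $\nu$.

By Lemma 1(4) and 1(3), we have $\Delta\le CL\mu\le\sqrt\mu$ for the rest of the block.

The martingale law of large numbers now bounds the long-run fraction of bad observations by $C_L\nu^{L/2-k}$. By (16), a block following a bad observation has conditional expected absolute increment at most $CL/\nu$. Such blocks therefore contribute $o(1)$ to the growth rate once $L>2k+2$.

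Apply the same law of large numbers to the block increments in (18), centred by their conditional means. Even and odd blocks are treated separately, since neighbouring blocks share a waiting time. It follows that both the upper and lower limits of $\Lambda_n/n$ lie within $\delta_L+o(1)$ of $\gamma$.

Finally, $n^{-1}\sum_{i\le n}t_i\to\tau$ and $t_n=O(\ln n)$ almost surely. Letting first $\mu\to0$ and then $L\to\infty$ proves part (c). ∎

## Comparison to the Phase Model

Three questions remain: (i) *when is the weak-noise formula of the phase model accurate*, (ii) *at which amplitude is synchrony lost*, and (iii) *which switching time destroys it most easily*.

### Range of the phase approximation

To leading order, the forcing term in the phase equation is $\omega\eta p\,\xi$. The weak-noise formula of [5] then reads $\lambda_{\rm app}=-\mu\kappa D/2$. (The form printed in [5] agrees with this at $\omega=1$, the value used there for comparison with simulations.)

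Laplace's method gives $\Psi(D)\sim-D/2$ as $D\to0$. Likewise, (12) gives $\gamma(0,K)\sim-K^2\langle m^2\rangle/2$ as $K\to0$. So both explicit limits reproduce $\lambda_{\rm app}$ for small arguments.

In case (a), however, $\lambda/\lambda_{\rm app}\to-2\Psi(D_\infty)/D_\infty$, which is negative for $D_\infty>D_c$. This happens although the phase forcing tends to zero and the trajectory stays within $o(1)$ of the cycle. Those two smallness conditions thus do not justify the phase approximation for the LE.

### Loss of synchrony

**Lemma 3.** *There are $c,C>0$ such that, for all $\rho\ge0$, $\gamma(\rho,K)<0$ if $0<K^2(1+\rho)\le c$, and $\gamma(\rho,K)>0$ if $K^2(1+\rho)\ge C$.*

*Proof.* For $\rho=0$ and $K<1$, symmetry gives $\gamma=\frac12\langle\ln(1-K^2m^2)\rangle<0$. For $\rho>0$, the number $\rho\gamma$ is the LE of the process with generator
$$\mathcal L_1f=(Y\partial_u-Y\partial_Y)f+\rho\big[\langle f(u,Y+Kmu)\rangle-f\big].$$
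Take $f=\frac12\ln[(u+Y)^2+Y^2/2]$. At $Y=0$ we have $J^2f=-1/2$, so $J^2f\le-1/4+Cz^2$ everywhere. Hence
$$\mathcal L_1f\le-cz^2+\rho K^2\big(Cz^2+CK-\langle m^2\rangle/8\big).$$
This is uniformly negative when $K^2(1+\rho)$ is small.

For positivity, consider the first components $u_n$ of $G_n\cdots G_1(1,0)^{\mathsf T}$. They satisfy
$$u_{n+1}/u_n=K(1-r_{n+1})(m_n-s_n),$$
where $s_n$ is independent of $m_n$. The density of $m$ has only inverse square-root singularities, so $\inf_s\langle\ln|m-s|\rangle>-\infty$. Also $\mathsf E\ln(1-r)\ge-\ln(1+\rho)-C$. Therefore
$$\gamma\ge\ln\frac K{1+\rho}-C.$$

Suppose that $\gamma\le0$ along a sequence with $K^2(1+\rho)\to\infty$. Then $K\le C(1+\rho)$, and so $\rho\to\infty$. Divide $Y$ by $\alpha=(\rho K^2)^{1/3}\to\infty$, and multiply time by $\alpha$. The generator becomes
$$(Y\partial_u-\alpha^{-1}Y\partial_Y)f+k^{-2}\big[\langle f(u,Y+kmu)\rangle-f\big],\qquad k=(K/\rho)^{1/3}.$$
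Pass to a subsequence on which the bounded parameter $k$ converges. The limiting process is undamped and has a positive LE:

- If $\lim k>0$, its matrices generate $SL_2(\mathbb R)$, and Furstenberg's theorem applies [21].
- If $\lim k=0$, its generator is $Y\partial_u+\frac12\langle m^2\rangle J^2$, whose LE is positive by [22].

Construction (13), applied to the limiting process, gives a smooth $f$ on which its generator is uniformly positive. The same then holds for the nearby generators, a contradiction. ∎

**Corollary.** *Define*
$$\varepsilon_0=\mu\sqrt{\frac{\mu\tau}{1+\mu\tau}},\qquad \varepsilon_c=\frac{(\mu\kappa)^{3/2}}{|\beta|}\sqrt{\frac{D_c}{S(\tau)}}.\tag{19}$$

1. *There are $c,C>0$ with the following property. For every $C'>C$, all small $\mu$ and all $\tau\ge\tau_0$, we have $\lambda<0$ for $0<\varepsilon\le c\varepsilon_0$, and $\lambda>0$ for $C\varepsilon_0\le\varepsilon\le C'\varepsilon_0$.*
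2. *For every $\delta\in(0,1/2)$ there is $\vartheta>0$ with the following property. For all small $\mu$ and $\tau_0\le\tau\le\vartheta/\mu$, we have $\lambda<0$ for $0<\varepsilon\le(1-\delta)\varepsilon_c$, and $\lambda>0$ for $(1+\delta)\varepsilon_c\le\varepsilon\le\varepsilon_c/\delta$.*

*Proof.* We have $K^2(1+\rho)\asymp(\varepsilon/\varepsilon_0)^2$ and $D=D_c(\varepsilon/\varepsilon_c)^2$. Any sequence of counterexamples, with $\mu\to0$ (and $\mu\tau\to0$ for part 2), has a subsequence covered by the Theorem. The sign of $\Psi$, part (b), or Lemma 3 then gives a contradiction. ∎

The threshold $\varepsilon_c$ is smallest where $S(\tau)$ is largest. Every term of $S$ decreases for $\tau>2/\omega$, so the maximum lies at some $\tau\le2/\omega$. We take $\tau_0$ small enough to include it.

### Van der Pol–Duffing system

Let $h=1-2x^2$ and $U=(x^2+bx^4)/2$, with any $b>0$. This is the system simulated in [5], where the noise amplitude is our $\varepsilon/\sqrt2$.

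We first check the assumptions. On an orbit of amplitude $A$, with $x=As$,
$$p^2=A^2(1-s^2)\big(1+bA^2(1+s^2)\big).$$
The period integral has a negative derivative in $A$, so $\beta>0$. Further,
$$M=\langle p^2\rangle_E\big(1-2A^2\overline{s^2}\big),$$
where the bar denotes averaging over $s\in[-1,1]$ with weight $|p|/A$. The logarithmic $A$-derivative of this weight increases with $s^2$. Hence $\overline{s^2}$ is nondecreasing in $A$, starting from $1/4$, and $M$ has a single, simple positive zero. Finally, $\langle p^2\rangle_E=\langle xU'\rangle_E\ge2\langle U\rangle_E$ implies $\langle p^2\rangle_E\geq E$, so $M/\sqrt E\to-\infty$. The Theorem and Corollary apply.

For this system the threshold is also sharp for rare switching. The density of $m$ is proportional to $\chi(m^2)/\sqrt{1-m^2}$, where
$$\chi=\frac{\sqrt{1+bx^2}}{1+2bx^2},\qquad U(x)=E_*(1-m^2).$$
The function $\chi$ is smooth and increasing in $m^2$. Put $P(s)=\langle\ln|m-s|\rangle$, so that $\gamma(0,K)=\ln K+P(1/K)$. The Hilbert transform of the arcsine density vanishes on $(-1,1)$. Therefore, for $0<s<1$,
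$$P'(s)=c\,s\int_{-1}^1\frac{\chi(m^2)-\chi(s^2)}{(s^2-m^2)\sqrt{1-m^2}}\,dm\le0.$$
Thus $\gamma(0,K)$ is negative for $0<K\le1$, and increases strictly to infinity for $K\geq1$. It has a unique positive zero $K_c(b)$.

By parts (b) and (c) of the Theorem, the conclusion of Corollary 2 also holds for $\tau\ge1/(\vartheta\mu)$, with $\varepsilon_c$ replaced by
$$\varepsilon_\infty=\frac{K_c\,\mu\kappa}{2\beta p_*}.\tag{20}$$

The constants simplify if we let $b\to0$ after $\mu\to0$. Then $E_*,\kappa,\omega\to1$, $\beta\sim3b/2$, and $S\to\tau/(1+\tau^2/4)$. Also $P\to-\ln2$ on $[-1,1]$, so $K_c\to2$. The thresholds become
$$\varepsilon_c\simeq\frac{2\mu^{3/2}}{3b}\sqrt{D_c\Big(\frac1\tau+\frac\tau4\Big)},\qquad\varepsilon_\infty\simeq\frac{\sqrt2\,\mu}{3b},$$
and the most effective switching time is $\tau=2$.

## Conclusions

For the weakly dissipative nonisochronous oscillators (1), we have proved the following.

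— *The LE of the full system is asymptotically $\mu\kappa\Psi(D)$ when switching is fast compared with amplitude relaxation, and $\gamma(\rho,K)/\tau$ otherwise.*

— *Uniformly in $\tau\ge\tau_0$, the LE passes from negative to positive values at amplitudes of order $\mu^{3/2}\tau^{1/2}(1+\mu\tau)^{-1/2}$, and it is negative at all smaller amplitudes.*

— *The Van der Pol–Duffing system with any $b>0$ and small $\mu$ can be desynchronized at every such switching time. Its sharp threshold is $\varepsilon_c$ for $\mu\tau\to0$ and $\varepsilon_\infty$ for $\mu\tau\to\infty$.*

These results are asymptotic, and we give no numerical bound on how small $\mu$ must be. We do not treat $\tau\to0$ or amplitudes much larger than the threshold. For $\mu\tau\asymp1$, the sign is determined by $\gamma(\rho,K)$ away from its zeros. There we have located the zeros only within constant factors and have not proved that there is just one.
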